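# Two-weight inequalities for parabolic fractional operators with time lag, for arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong, Yang, Yuan and Zhu characterized the two-weight weak type of the parabolic fractional maximal and integral operators with time lag under an $A_\infty^+$ hypothesis. For $1\le r<q<\infty$ we characterize both the weak and the strong type $(r,q)$ of both operators, with no hypothesis on the weights. We show that the two-weight parabolic Muckenhoupt condition alone is insufficient, which answers a question of Cruz-Uribe and Myyryläinen. We also obtain sharp one-weight bounds. Finally, we find the critical decay rate for weighted boundedness of the full parabolic Riesz potential, and answer a question of Kong, Yang, Yuan and Zhu in the negative.

## 1. Introduction

### 1.1. Notation

Fix $n\ge1$ and $1<p<\infty$, and put $D=n+p$. Points of $\mathbb R^{n+1}$ are written $z=(x,t)$ and $\zeta=(y,s)$, and $\mathbf e=(0,1)$ is the time direction. The parabolic rectangle $R=R(z,\ell)$ is the open ball for the metric $d(z,\zeta)=\max\{|x-y|_\infty,|s-t|^{1/p}\}$. Put
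$$R^\pm(\gamma)=\{\zeta:|y-x|_\infty<\ell,\ \gamma\ell^p<\pm(s-t)<\ell^p\},\qquad \Gamma_\gamma(z)=\{\zeta:s-t>\gamma|y-x|_\infty^p\}.$$
For $0\le\beta<1$ let $a=D(1-\beta)/p$. The operators of [KYYZ] are
$$M_\beta^{\gamma+}f(z)=\sup_{R^-(\gamma)\ni z}|R^+(\gamma)|^{\beta-1}\int_{R^+(\gamma)}|f|,\qquad I_\beta^{\gamma+}f(z)=\int_{\Gamma_\gamma(z)}\frac{f(\zeta)\,d\zeta}{d(z,\zeta)^{pa}}.$$
Our potentials integrate over the future of $z$, as in the proofs in [KYYZ, §5] and the definition in [C2].

A *weight* is any measurable function with values in $[0,\infty)$. We use the conventions $1/0=\infty$, $0\cdot\infty=0$ and $\sup\emptyset=0$. For weights $u,v$ put
$$U(F)=\|u1_F\|_q,\qquad V(E)=\|v^{-1}1_E\|_{r'},\qquad [u,v]_\gamma=\sup_R\frac{U(R^-(\gamma))\,V(R^+(\gamma))}{|R^+(\gamma)|^{1-\beta}}.$$
When $\beta=1/r-1/q$, the number $[u,v]_\gamma^q$ is the $TA^+_{r,q}(\gamma)$ constant of [KYYZ], and $\omega\in A^+_{r,q}(\gamma)$ means $[\omega,\omega]_\gamma<\infty$. The class $A_\infty^+(\gamma)$ consists of the weights $\omega^q$ with $\omega\in A^+_{q,q}(\gamma)$ for some $q>1$.

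Throughout, $X$ is $L^q(u^q)$ or $L^{q,\infty}(u^q)$, and $\|T\|_X$ is the norm of $T:L^r(v^r)\to X$. We write $\|T\|_{\rm s}$ in the strong case and $\|T\|_{\rm w}$ in the weak case.

### 1.2. Previous results

The one-weight theory of parabolic maximal operators is due to Kinnunen–Saari [KS], Kinnunen–Myyryläinen [KM1] and Ma–He–Yan [MHY]. To our knowledge, the best results on the problems considered here are the following.

* For $\beta=1/r-1/q>0$ and under the hypothesis $u\in A_\infty^+(\gamma)$, [KYYZ, Theorems 4.1, 5.5, 5.8] state that $[u,v]_\gamma<\infty$ characterizes the weak type of $M_\beta^{\gamma+}$ and of $I_\beta^{\gamma+}$. The proofs use the hypothesis in the form $u^q\in A_\infty^+(\gamma)$. Theorem 3(b) below shows that the distinction matters.
* For one weight and $1<r<q$, the class $A_{r,q}^+(\gamma)$ characterizes the strong type of $I_\beta^{\gamma+}$ [KYYZ, Theorem 5.7]. This qualitative result underlies the later work [C1, C2] on commutators.
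* The full parabolic Riesz potential is bounded for product weights and for two-sided weights [KYYZ, §6]. Remark 6.3 there asks whether it is bounded for every $\omega\in A_{r,q}^+(\gamma)$.
* For a centered maximal operator, Cruz-Uribe and Myyryläinen [CM] proved the two-weight weak type with no side condition, and characterized the strong type when $\gamma=0$. They asked whether the weak-type result extends to $M_\beta^{\gamma+}$, and left the strong-type characterization for $\gamma>0$ open.

### 1.3. New results

A *box* is a product of open intervals. For a nonempty box $E$ let
$$m_E(z)=\sup\{|R^+(\gamma)|^{\beta-1}:\ z\in R^-(\gamma),\ E\subset R^+(\gamma)\}.$$
This function does not depend on the weights.

**Theorem 1.** *Let $1\le r<q<\infty$ and $\beta,\gamma\in[0,1)$. For all weights $u,v$ and both choices of $X$,*
$$\|M_\beta^{\gamma+}\|_X\approx\sup_{E\text{ box}}\|m_E\|_X\,V(E),$$
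*with constants depending only on $n,r,q$. The same holds for the centered operators of [KYYZ] and [CM]. For these, "$z\in R^-(\gamma)$" is replaced, in the operator and in $m_E$, by "$z$ is the center of $R$" and "$z$ is the center of $R^-(\gamma)$", respectively.*

For the integral we need curved test sets. Let $\Phi$ consist of the linear forms $s$, $y_i$ and $y_i\pm y_j$ $(i<j)$.

* A *polyhedron* is a set $\bigcap_{\phi\in\Phi}\{\phi\in I_\phi\}$, where the $I_\phi$ are open intervals, possibly unbounded.
* A *cylinder of direction $i$* is a set $\{s>\tau+\gamma|y_i-\xi|^p\}$ with $\tau,\xi\in\mathbb R$.
* A *cell* is the intersection of a polyhedron and a cylinder.

Cells form a finite-parameter family. For a cell $E$, let $E^\flat=\{z:E\subset\Gamma_\gamma(z)\}$, which is a closed set. Define
$$\mathcal A_\gamma=\sup_{E\subset\{s>c+h\}}U\big(E^\flat\cap\{c-h<t<c\}\big)\,\big\|(s-c)^{-a}v^{-1}1_E\big\|_{r'},$$
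$$\mathcal B_\gamma=\sup_{E\subset\{c<s<c+h\}}\big\|(c-t)^{-a}u1_{E^\flat\cap\{t<c-h\}}\big\|_q\,V(E).$$
The suprema run over $c\in\mathbb R$, $h>0$ and cells $E$.

**Theorem 2.** *Let $1\le r<q<\infty$ and $\beta,\gamma\in(0,1)$. For all weights $u,v$,*
$$\|I_\beta^{\gamma+}\|_{\rm w}\approx\mathcal A_\gamma,\qquad \|I_\beta^{\gamma+}\|_{\rm s}\approx\mathcal A_\gamma+\mathcal B_\gamma,$$
*with constants independent of the weights.*

Theorems 1 and 2 require no relation between $\beta$, $r$ and $q$. In Theorems 3–5 we take $\beta=1/r-1/q$ and $0<\gamma<1$.

Call $w$ *forward doubling* (compare [KM2]) if there are $N\ge2$ and $K\ge1$ with
$$w(R(z,2\ell))\le K\,w(R(z+N\ell^p\mathbf e,\ell))\quad\text{for all }z,\ell.$$
Call $w$ *reverse doubling* if there are $A>1$ and $K\ge1$ with
$$w(R(z,A\ell))\ge(1+1/K)\,w(R(z,\ell))\quad\text{for all }z,\ell.$$
Every $d$-doubling weight is forward doubling, and so is every $A_\infty^+(\gamma)$ weight (Lemma 9).

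**Theorem 3.**

(a) *For $1\le r\le q<\infty$ there are weights with $u,v,1/v$ locally bounded, $[u,v]_\gamma<\infty$ and $\|M_\beta^{\gamma+}\|_{\rm w}=\infty$.*

(b) *For $1<r<q<\infty$ there are weights with $u\in A_\infty^+(\gamma)$, $[u,v]_\gamma<\infty$ and $\|I_\beta^{\gamma+}\|_{\rm w}=\infty$.*

(c) *Let $1\le r<q<\infty$. If $r=1$ or $u^q$ is reverse doubling, then $[u,v]_\gamma<\infty$ implies $\|I_\beta^{\gamma+}\|_{\rm w}<\infty$. If $u^q$ is forward doubling, then for any $\gamma_1,\gamma_2,\gamma_3\in(0,1)$,*
$$[u,v]_{\gamma_1}<\infty\iff\|M_\beta^{\gamma_2+}\|_{\rm w}<\infty\iff\|I_\beta^{\gamma_3+}\|_{\rm w}<\infty.$$

Part (a) answers the weak-type question of [CM] negatively for every positive lag. Part (c) gives the conclusion of [KYYZ, Theorem 5.8] with $u^q\in A_\infty^+$ weakened to forward doubling.

**Theorem 4.** *Let $1\le r<q<\infty$, $u=v=\omega>0$ and $W=[\omega,\omega]_\gamma^q$. Then*
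$$\|I_\beta^{\gamma+}\|_{\rm w}\le CW^{1-\beta},\qquad\text{and, if }r>1,\qquad\|I_\beta^{\gamma+}\|_{\rm s}\le CW^{(1-\beta)\max\{1,r'/q\}}.$$
*Neither exponent can be lowered.*

These are the exponents found for the Euclidean Riesz potential by Lacey, Moen, Pérez and Torres [LMPT].

For $\kappa>0$ define, with the Euclidean norm $|\cdot|$,
$$G_\kappa f(z)=\int_{s>t}(s-t)^{-a}\exp\Big(-\kappa\frac{|x-y|^{p'}}{(s-t)^{1/(p-1)}}\Big)f(\zeta)\,d\zeta.$$
The full parabolic Riesz potential of [KYYZ, §6] is the case $\kappa=\kappa_p:=(p-1)p^{-p'}$; our $\beta$ is their $\widetilde\beta$. For $p=2$ it is the heat potential. For $O\in O(n)$ let $\omega_O(x,t)=\omega(Ox,t)$, and put
$$\Theta(\omega)=\limsup_{\gamma\to0}\gamma^{1/(p-1)}\log[\omega,\omega]_\gamma,\qquad\kappa(\omega)=\frac1{2n^{p'/2}}\sup_{O\in O(n)}\Theta(\omega_O).$$

**Theorem 5.** *Let $1<r<q<\infty$ and $0<\omega\in A_{r,q}^+(\gamma)$. Then $0\le\kappa(\omega)<\infty$. The operator $G_\kappa:L^r(\omega^r)\to L^q(\omega^q)$ is bounded if $\kappa>\kappa(\omega)$. It is not even of weak type if $\kappa<\kappa(\omega)$. Moreover:*

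(i) *$\kappa(\omega)=0$ if $\omega\in A_{r,q}^+(0)$.*

(ii) *For $\lambda>0$, the weight $\omega=e^{\lambda x_1+t}$ belongs to $A^+_{r,q}(\gamma)$ and has $\kappa(\omega)=\kappa_p\lambda^{p'}$.*

Thus $e^{2x_1+t}$ gives a negative answer to [KYYZ, Remark 6.3]. Part (i) contains [KYYZ, Theorem 6.4] for positive weights, since the product weights there lie in $A^+_{r,q}(0)$.

We do not characterize the diagonal case $r=q$, and we do not decide the endpoint $\kappa=\kappa(\omega)$.

**Method.** Testing on single sets when $r<q$ goes back, for the classical fractional operators, to Gabidzashvili–Kokilashvili (see [SW]) and Wheeden [Wh]. For the planar Hardy operator see [SU]. Here the sharp cutoff at $\partial\Gamma_\gamma(z)$ prevents us from enlarging sets. We approximate from inside instead, using the $\varepsilon$-Mnets of Mustafa and Ray [MR] (see also [DGJM]). We also use the decomposition of Christ and Kiselev [CK]. The versions we need are proved below.

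Two elementary facts are used repeatedly. Since $V(E)=\sup\{\int_E|f|:\|fv\|_r\le1\}$, for $g\ge0$ we have
$$Tf\ge g\int_Ef\ \text{ for all }f\ge0\quad\Longrightarrow\quad\|g\|_XV(E)\le\|T\|_X.\tag{1}$$
For both choices of $X$ and countably many $g_i\ge0$,
$$\Big\|\sup_ig_i\Big\|_X^q\le\sum_i\|g_i\|_X^q.\tag{2}$$

## 2. Inner approximation of boxes and cells

In Sections 2 and 3, $\mathcal C$ is either the class of boxes or the class of cells for a fixed $\gamma>0$.

**Lemma 6.** *For every $\eta>0$ there is $C=C(n,\eta)$ with the following property. Let $\mu$ be an absolutely continuous probability measure, let $0<\varepsilon\le1$, and let $\mathcal S\subset\mathcal C$ be finite. Then there is $\mathcal E\subset\mathcal C$ such that*

* *$\#\mathcal E\le C\varepsilon^{-1-\eta}$;*
* *$\mu(E)\ge C^{-1}\varepsilon^{1+\eta}$ for all $E\in\mathcal E$;*
* *every $S\in\mathcal S$ with $\mu(S)\ge\varepsilon$ contains a member of $\mathcal E$.*

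*Proof.* For each $S\in\mathcal S$ fix a representation $S=P\cap H$, with $P$ a polyhedron and $H$ a cylinder. In the case of boxes, use only the forms $s,y_1,\dots,y_n$ and take $H=\mathbb R^{n+1}$. Let $k$ be the number of forms used, and let $m$ be the least integer with $2^{-m}\le\varepsilon/(4k)$.

*Step 1: the flat faces.* Each form $\phi$ has a continuous distribution under $\mu$. Cut $\mathbb R$ into $2^m$ consecutive intervals of mass $2^{-m}$ for this distribution. Group them dyadically into $m+1$ generations of open intervals. Any open interval contains at most $2m+2$ of these dyadic intervals that together cover it up to mass $2\cdot2^{-m}$.

Let $\mathcal Q$ be the family of polyhedra all of whose defining intervals are dyadic. Each point lies in at most $(m+1)^k$ of them, so
$$\sum_{Q\in\mathcal Q}\mu(Q)\le(m+1)^k.\tag{3}$$
Any polyhedron $P$ contains at most $(2m+2)^k$ members of $\mathcal Q$ that together cover it up to measure $2k2^{-m}\le\varepsilon/2$. Hence, if $\mu(P\cap H)\ge\varepsilon$, some $Q\in\mathcal Q$ satisfies
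$$Q\subset P,\qquad\mu(Q\cap H)\ge\delta:=\frac{\varepsilon}{2(2m+2)^k}.\tag{4}$$
Note that $m\le\log_2(8k/\varepsilon)$. For boxes we may therefore take $\mathcal E=\{Q\in\mathcal Q:\mu(Q)\ge\delta\}$.

*Step 2: the curved face.* Fix $Q\in\mathcal Q$ and a direction $i$. For the integers $1\le j<3\mu(Q)/\delta$, choose $c_j$ with $\mu(Q\cap\{y_i<c_j\})=j\delta/3$. Say that a cylinder $H$ of direction $i$ is *balanced at $c_j$* if both sets
$$Q\cap H\cap\{y_i<c_j\},\qquad Q\cap H\cap\{y_i>c_j\}\tag{5}$$
have measure at least $\delta/3$.

If $\mu(Q\cap H)\ge\delta$, then $H$ is balanced at some $c_j$. Indeed, the $c_j$ cut $Q$ into slabs of measure at most $\delta/3$. So there is a first $j$ for which the left set in (5) has measure at least $\delta/3$, and that measure is less than $2\delta/3$.

Consider the finitely many cylinders of direction $i$ that occur in $\mathcal S$ and are balanced at $c_j$. If there are any, choose one, $H_*=\{s>\psi_*(y_i)\}$, with $\psi_*(c_j)$ largest. Put the two cells (5) formed with $H_*$ into $\mathcal E$.

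Let $H=\{s>\psi(y_i)\}$ be another of these cylinders. The graphs of $\psi$ and $\psi_*$ are translates of one convex graph, so $\psi_*-\psi$ is monotone. It is nonnegative at $c_j$, hence on one of the two half-lines ending at $c_j$. Therefore $Q\cap H$ contains one of the two chosen cells.

Do this for all $Q,i,j$. By (4), each $S\in\mathcal S$ with $\mu(S)\ge\varepsilon$ contains a member of $\mathcal E$. All members have measure at least $\delta/3$, and (3) gives $\#\mathcal E\le6n(m+1)^k/\delta$. ∎

## 3. A testing principle and the proof of Theorem 1

**Proposition 7.** *Let $1\le r<q<\infty$. Let $\mathcal S\subset\mathcal C$ be countable, and let $b_S\ge0$ $(S\in\mathcal S)$ be measurable functions. Put*
$$Tf=\sup_{S\in\mathcal S}b_S\int_S|f|,\qquad b^E=\sup_{S\in\mathcal S,\ S\supset E}b_S,\qquad\mathcal T=\sup_{E\in\mathcal C}\|b^E\|_XV(E).$$
*Then $\mathcal T\le\|T\|_X\le C(n,r,q)\,\mathcal T$.*

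*Proof.* The first inequality is (1). For the second, assume $\mathcal T<\infty$. By monotone convergence we may assume that $\mathcal S$ is finite, $f\ge0$, $0<\int f<\infty$ and $\|fv\|_r\le1$. Put $d\mu=f\,d\zeta$, and $g=f^{r-1}v^r$ on $\{f>0\}$. Then $\int g\,d\mu\le1$.

*Step 1: splitting $\mu$.* Order the points by the value of $g$, breaking ties by the time coordinate. Time slices are $\mu$-null. So we can cut this ordering into consecutive pieces $Y_l$ $(l\in\mathbb Z)$, which partition the space up to a $\mu$-null set, with
$$\mu(Y_l)=m_l:=\tfrac13\,2^{-|l|}\int f.$$
There are numbers $g_l$ with $g\le g_l$ on $Y_l$ and $g\ge g_l$ on $Y_{l+1}$. Since $m_l\le2m_{l+1}$,
$$\sum_lg_lm_l\le2\sum_l\int_{Y_{l+1}}g\,d\mu\le2.\tag{6}$$

Fix $\eta\in(0,1)$, to be chosen below. For $l\in\mathbb Z$ and $k\ge1$, apply Lemma 6 to $\mu_l=m_l^{-1}\mu|_{Y_l}$ with $\varepsilon=2^{-k}$. Call the resulting family $\mathcal E_{l,k}$.

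*Step 2: a pointwise bound.* Fix $S\in\mathcal S$ with $\mu(S)>0$. Put $\varepsilon_l=\mu_l(S)\le1$ and $\Lambda=\sup_lm_l\varepsilon_l^{1-\eta}$. Summing geometric series,
$$\mu(S)=\sum_lm_l\varepsilon_l\le\Lambda\sum_l\min\Big\{\frac{m_l}\Lambda,\Big(\frac\Lambda{m_l}\Big)^{\eta/(1-\eta)}\Big\}\le C_\eta\Lambda.$$
If $2^{-k}\le\varepsilon_l\le2^{1-k}$, then $S$ contains some $E\in\mathcal E_{l,k}$, and $b_S\le b^E$. Hence
$$Tf\le C\sup_{l,k}\ \sup_{E\in\mathcal E_{l,k}}m_l\,2^{-k(1-\eta)}\,b^E.\tag{7}$$

*Step 3: summation.* Let $E\in\mathcal E_{l,k}$ with $\|b^E\|_X>0$, so that $V(E)<\infty$. By Hölder's inequality,
$$\mu(E\cap Y_l)\le\Big(\int_{E\cap Y_l}g\,d\mu\Big)^{1/r}V(E)\le\big(g_l\,\mu(E\cap Y_l)\big)^{1/r}V(E).$$
Also $\mu(E\cap Y_l)\ge C^{-1}m_l2^{-k(1+\eta)}$. Therefore
$$m_l\|b^E\|_X\le\frac{m_l\mathcal T}{V(E)}\le C\,\mathcal T\,(g_lm_l)^{1/r}\,2^{k(1+\eta)/r'}.$$
Combining this with (7), (2) and $\#\mathcal E_{l,k}\le C2^{k(1+\eta)}$ gives
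$$\|Tf\|_X^q\le C\,\mathcal T^q\sum_l(g_lm_l)^{q/r}\sum_{k\ge1}2^{k[(1+\eta)(1+q/r')-q(1-\eta)]}.$$
At $\eta=0$ the bracket equals $1-q/r<0$. Choose $\eta>0$ so small that it stays negative. The sum over $l$ is at most $2^{q/r}$ by (6). ∎

**Proof of Theorem 1.** Let $M$ be any of the three operators. The functions $m_E$ are measurable: they are lower semicontinuous in the uncentered case and upper semicontinuous in the centered cases. Since $Mf\ge m_E\int_E|f|$, the lower bound follows from (1).

Each $R^+(\gamma)$ is an increasing union of boxes with rational vertices. Hence $Mf=\sup_Sm_S\int_S|f|$, with $S$ running over such boxes. Apply Proposition 7 with $b_S=m_S$, and note that $b^E\le m_E$. ∎

The same argument applies to the orthant maximal operator on $\mathbb R^k$,
$$M_\alpha^+f(x)=\sup_{h>0}h^{\alpha-k}\int_{x+(0,h)^k}|f|,\qquad0\le\alpha<k.$$

**Corollary 8.** *For $1\le r<q<\infty$ and every dimension $k$,*
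$$\|M_\alpha^+\|_{\rm w}\approx\sup_{b\in\mathbb R^k,\,h>0}h^{\alpha-k}\,U\big(b+(-h,0)^k\big)\,V\big(b+(0,h)^k\big).$$

*Proof.* Here $m_E(x)=\sup\{h^{\alpha-k}:E\subset x+(0,h)^k\}$. Let $b$ be the lower corner of a bounded box $E$. If $m_E(x)>h^{\alpha-k}$, then $x\in b+[-h,0]^k$ and $E\subset b+(0,h)^k$. Proposition 7 now gives the upper bound. The lower bound follows from (1), because $b+(0,h)^k\subset x+(0,2h)^k$ for $x\in b+(-h,0)^k$. ∎

Wang [Wa] showed that this equivalence fails for $r=q>1$, $\alpha=0$ and $k\ge3$. So the restriction $r<q$ in Proposition 7 cannot be removed.

## 4. Proof of Theorem 2

For $0<\gamma\le1$ and $f\ge0$ put
$$J_\gamma f(z)=\int_{\Gamma_\gamma(z)}(s-t)^{-a}f(\zeta)\,d\zeta.$$
On $\Gamma_\gamma(z)$ we have $s-t\le d(z,\zeta)^p\le(s-t)/\gamma$, so $\gamma^aJ_\gamma f\le I_\beta^{\gamma+}f\le J_\gamma f$. It therefore suffices to prove
$$\|J_\gamma\|_{\rm w}\approx\mathcal A_\gamma,\qquad\|J_\gamma\|_{\rm s}\approx\mathcal A_\gamma+\mathcal B_\gamma.\tag{8}$$
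The constants in (8) will depend only on $n,r,q,a$, and not on $\gamma$.

**Necessity.** For the pairs $(z,\zeta)$ occurring in $\mathcal A_\gamma$ we have $\zeta\in\Gamma_\gamma(z)$ and $s-t\le2(s-c)$. Apply (1), absorbing the factor $(s-c)^{-a}$ into $f$ and the weight. This gives $\mathcal A_\gamma\le2^a\|J_\gamma\|_{\rm w}$. For the pairs occurring in $\mathcal B_\gamma$ we have $s-t\le2(c-t)$, so $\mathcal B_\gamma\le2^a\|J_\gamma\|_{\rm s}$.

**Sufficiency.** *Step 1: separating the times, following [CK].* Let $\mathcal N$ be the supremum over $c\in\mathbb R$ of the norms of
$$f\mapsto1_{\{t<c\}}J_\gamma(f1_{\{s>c\}})$$
from $L^r(v^r)$ to $X$. We claim that $\|J_\gamma\|_X\le C\mathcal N$.

Let $f\ge0$ and $\|fv\|_r\le1$. Choose an increasing homeomorphism $\Psi:\mathbb R\to(0,1)$ and set
$$\varphi(\tau)=\tfrac12\Psi(\tau)+\tfrac12\int_{\{s<\tau\}}(fv)^r.$$
This function is continuous and strictly increasing, with values in $(0,1)$. If $t<s$, there is exactly one dyadic interval $\Delta\subset[0,1)$ with $\varphi(t)$ in its left half $\Delta^-$ and $\varphi(s)$ in its right half $\Delta^+$. Thus
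$$J_\gamma f=\sum_{k\ge0}\ \sum_{|\Delta|=2^{-k}}1_{\{\varphi(t)\in\Delta^-\}}\,J_\gamma\big(f1_{\{\varphi(s)\in\Delta^+\}}\big).$$
Since $\int_{\{\varphi(s)\in\Delta^+\}}(fv)^r\le|\Delta|$, each term has norm at most $\mathcal N2^{-k/r}$. For fixed $k$ the terms have disjoint supports, so by (2) their sum has norm at most $\mathcal N2^{k(1/q-1/r)}$. As $q>1$, the space $X$ has an equivalent norm, and summing over $k$ proves the claim.

*Step 2: reduction to cells.* Up to a null set, $\Gamma_\gamma(z)$ is the union of the $2n$ cells
$$\{\pm(y_i-x_i)>0\}\cap\bigcap_{j\ne i}\{\pm(y_i-x_i)>|y_j-x_j|\}\cap\{s>t+\gamma|y_i-x_i|^p\}.$$
Each is contained in $\Gamma_\gamma(z)$, and each remains a cell when $s$ is restricted to an open interval.

Let $\mathcal S$ be the countable family of bounded cells with rational parameters. Every cell is a pointwise limit of members of $\mathcal S$ contained in it. To see this, exhaust the polyhedron by bounded rational polyhedra, raise $\tau$ slightly to a rational number, and then take a sufficiently close rational $\xi$. By Fatou's lemma, for every open interval $I$ and every $f\ge0$,
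$$\int_{\Gamma_\gamma(z)\cap\{s\in I\}}f\le2n\sup\Big\{\int_Sf:\ S\in\mathcal S,\ S\subset\Gamma_\gamma(z)\cap\{s\in I\}\Big\}.\tag{9}$$

Fix $c$ and let $t<c$. Use $s-t\ge s-c$ where $s>2c-t$, and $s-t\ge c-t$ where $c<s<2c-t$. By (9),
$$J_\gamma(f1_{\{s>c\}})(z)\le2n\,T_1\big(|s-c|^{-a}f\big)(z)+2n\,T_2f(z).$$
Here $T_1,T_2$ are the operators of Proposition 7 whose coefficients vanish for $t\ge c$ and, for $t<c$, are
$$b_{1,S}(z)=1\big[S\subset\Gamma_\gamma(z)\cap\{s>2c-t\}\big],$$
$$b_{2,S}(z)=(c-t)^{-a}\,1\big[S\subset\Gamma_\gamma(z)\cap\{c<s<2c-t\}\big].$$

*Step 3: the testing constants.* Let $E$ be a nonempty cell with $b_1^E\not\equiv0$. Then $h=\inf_Es-c$ is positive, $E\subset\{s>c+h\}$, and
$$b_1^E\le1_{E^\flat\cap\{c-h\le t<c\}}.$$
Proposition 7, with the weight $|s-c|^av$ in place of $v$, gives $\|T_1(|s-c|^{-a}f)\|_X\le C\mathcal A_\gamma\|fv\|_r$ for both choices of $X$.

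Now let $E$ be a nonempty cell with $b_2^E\not\equiv0$. Then $h=\sup_Es-c$ is positive and finite, $E\subset\{c<s<c+h\}$, and
$$b_2^E\le(c-t)^{-a}\,1_{E^\flat\cap\{t\le c-h\}}.$$
Proposition 7 gives $\|T_2\|_{\rm s}\le C\mathcal B_\gamma$.

For the weak norm, put $F_k=E^\flat\cap\{2^kh<c-t<2^{k+1}h\}$ for $k\ge0$. The definition of $\mathcal A_\gamma$, with $(c-2^kh,\,2^kh)$ in place of $(c,h)$, gives
$$U(F_k)V(E)\le\mathcal A_\gamma(2^{k+1}h)^a.$$
Up to a null set, $\{b_2^E>\lambda\}$ is covered by the $F_k$ with $(2^kh)^a<1/\lambda$. Summing gives $\lambda\,U(\{b_2^E>\lambda\})V(E)\le C\mathcal A_\gamma$. Hence $\|T_2\|_{\rm w}\le C\mathcal A_\gamma$. Together with Steps 1 and 2, this proves (8). ∎

## 5. Doubling weights

From now on $\beta=1/r-1/q$, so that $pa=D/q+D/r'$.

**Lemma 9.** (i) *A forward doubling weight is reverse doubling, with $A=(N+1)^{1/p}$ and the same $K$.*

(ii) *Let $1\le r\le q$ and $W=[\omega,\omega]_\gamma^q<\infty$. Then $\omega^q$ is forward doubling, with $N=N(p,\gamma)$ and $K\le C\max\{1,W\}$. If $\omega>0$, then $W\ge1$. If also $r>1$, then $\omega^{-r'}$ is reverse doubling, with $A=A(p,\gamma)$ and $K\le CW^{r'/q}$.*

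*Proof.* (i) The rectangles $R(z,\ell)$ and $R(z+N\ell^p\mathbf e,\ell)$ are disjoint subsets of $R(z,A\ell)$. The second has at least $1/K$ times the mass of the first.

(ii) Take $u=v=\omega$. For $F\subset R^+(\gamma)$ of positive measure, Hölder's inequality gives $|F|^{1-\beta}\le U(F)V(R^+(\gamma))$ when $V(R^+(\gamma))<\infty$. Otherwise $U(R^-(\gamma))=0$. In both cases
$$U(R^-(\gamma))\le W^{1/q}\big(|R^+(\gamma)|/|F|\big)^{1-\beta}\,U(F).\tag{10}$$
Given $z$ and $\ell$, choose $R$ of radius $L$, where $(1-\gamma)L^p=2(2\ell)^p$, such that $R^-(\gamma)$ is centered at $z$. Then $R(z,2\ell)\subset R^-(\gamma)$. Taking $F=R(z+(1+\gamma)L^p\mathbf e,\ell)$ in (10) gives forward doubling.

If $\omega>0$, take $F=R^+(\gamma)$ in (10) and shrink $R$ to a Lebesgue point of $\omega^q$. This gives $W\ge1$. Finally, exchange $U$ and $V$ in (10) and reverse time. Together with (i), this gives the assertion on $\omega^{-r'}$. ∎

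For $\gamma,\theta\in(0,1]$ consider the single-scale condition
$$U(R(z,\theta L))\,V(R(\zeta,\theta L))\le BL^{pa}\quad\text{whenever }\zeta\in\Gamma_\gamma(z),\ L^p\le s-t\le3L^p.\tag{11}$$

**Lemma 10.** *Assume (11). If $u^q$ is reverse doubling with constants $A,K$, then*
$$\mathcal A_\gamma\le C\gamma^{-2n/p}BK^{1/r'}.$$
*For $r=1$ no doubling hypothesis is needed. If $r>1$ and $v^{-r'}$ is reverse doubling with constants $A,K$, then*
$$\mathcal B_\gamma\le C\gamma^{-2n/p}BK^{1/q}.$$
*Here $C=C(n,p,r,q,\theta,A)$.*

*Proof.* Let $E\subset\{s>c+h\}$ and $F=E^\flat\cap\{c-h<t<c\}$ be nonempty. For $j\ge0$ put $L_j^p=2^jh$ and $E_j=E\cap\{L_j^p<s-c\le2L_j^p\}$. Let $j_0$ be the first index with $E_{j_0}\ne\emptyset$. For $z\in F$ and $\zeta\in E_j$,
$$L_j^p\le s-t\le3L_j^p,\qquad|x-y|_\infty\le(3/\gamma)^{1/p}L_j.$$
Hence $F$ is covered by $C\gamma^{-n/p}$ rectangles $R(z,\theta L_{j_0})$ with $z\in F$. Likewise $E_j$ is covered by $C\gamma^{-n/p}$ rectangles $R(\zeta,\theta L_j)$ with $\zeta\in E_j$.

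Fix an integer $m$ with $2^{m/p}\ge A$. Reverse doubling gives
$$U(R(z,\theta L_{j_0}))\le(1+1/K)^{-\lfloor(j-j_0)/m\rfloor/q}\,U(R(z,\theta L_j)).$$
By (11) and the subadditivity of $U$ and $V$,
$$U(F)\,\big\|(s-c)^{-a}v^{-1}1_{E_j}\big\|_{r'}\le C\gamma^{-2n/p}B\,(1+1/K)^{-\lfloor(j-j_0)/m\rfloor/q}.$$
The $\ell^{r'}$ norm over $j\ge j_0$ of the last factor is at most $CK^{1/r'}$. For $r=1$ this norm is a supremum, and monotonicity of $U$ suffices.

The argument used only that $E\subset\Gamma_\gamma(z)$ for all $z\in F$, together with the time restrictions. Reversing time and exchanging $(u,q)$ with $(v^{-1},r')$ therefore gives the bound for $\mathcal B_\gamma$. ∎

**Lemma 11.**

(a) *For fixed $\gamma\in(0,1)$, (11) holds with $\theta=\theta(p,\gamma)$ and $B=C[u,v]_\gamma$.*

(b) *Let $1\le\rho<2^{p-1}$. For $\gamma\le2^{-p}$, (11) holds with $\theta=\theta(p,\rho)$ and $B=C\gamma^{-a}[u,v]_{\rho\gamma}$, where $C$ is independent of $\gamma$.*

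(c) *Suppose that $u^q$ is forward doubling and that, for some $N_0,B_0>0$,*
$$U(R(z,\ell))\,V(R(z+N_0\ell^p\mathbf e,\ell))\le B_0\ell^{pa}\quad\text{for all }z,\ell.\tag{12}$$
*Then (11) holds for every $\gamma\in(0,1]$ with $B=\exp(C\gamma^{-1/(p-1)})$, where $\theta$ and $C$ are independent of $\gamma$.*

*Proof.* (a), (b). In (a) set $\rho=1$. Choose $\lambda$ with $\max\{\gamma,2^{1-p}\}<\lambda<1/\rho$; in (b) choose it independently of $\gamma$. For $z,\zeta$ as in (11), let $\tau=(s-t)/2$. Let $R$ have center $(z+\zeta)/2$ and radius $\ell=(\lambda\tau/\gamma)^{1/p}$. Then
$$\tau-\rho\gamma\ell^p=(1-\rho\lambda)\tau,\qquad\ell^p-\tau=(\lambda/\gamma-1)\tau,$$
$$\ell-\tfrac12|x-y|_\infty\ge\big(\lambda^{1/p}-2^{(1-p)/p}\big)(\tau/\gamma)^{1/p}.$$
Since $\tau\ge L^p/2$, there is $\theta$ with the stated dependence such that $R(z,\theta L)\subset R^-(\rho\gamma)$ and $R(\zeta,\theta L)\subset R^+(\rho\gamma)$. Finally, $|R^+(\rho\gamma)|^{1-\beta}\le C\gamma^{-a}L^{pa}$.

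(c) We use the usual parabolic Harnack chain. Put $w=u^q$. If $|b|_\infty\le\ell$, then $R(z,\ell)\subset R(z+(b,0),2\ell)$, so $w(R(z,\ell))\le Kw(R(z+(b,N\ell^p),\ell))$. Iterating,
$$w(R(z'',\ell))\le K^mw(R(z',\ell))\quad\text{if }t'-t''=mN\ell^p\text{ and }|x'-x''|_\infty\le m\ell.\tag{13}$$

Choose $\theta$ with $(N_0+1)\theta^p\le1/2$. For $z,\zeta$ as in (11), put $z'=\zeta-N_0(\theta L)^p\mathbf e$. Every $z''\in R(z,\theta L)$ satisfies
$$L^p/2\le t'-t''\le4L^p,\qquad|x'-x''|_\infty\le4\gamma^{-1/p}L.$$
Let $m=\lceil C_1\gamma^{-1/(p-1)}\rceil$, and define $\ell$ by $mN\ell^p=t'-t''$. Then $\ell\ge\ell_0:=(2mN)^{-1/p}L$. For $C_1$ large, independently of $\gamma$, we also have $\ell\le\theta L$ and $m\ell\ge4\gamma^{-1/p}L$.

By (13), $w(R(z'',\ell_0))\le K^mw(R(z',\theta L))$. Covering $R(z,\theta L)$ by $Cm^{D/p}$ such rectangles gives
$$w(R(z,\theta L))\le Cm^{D/p}K^m\,w(R(z',\theta L)).$$
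Now apply (12) at $z'$ with radius $\theta L$. ∎

**Proof of Theorem 3(c).** The first assertion follows from Lemma 11(a), Lemma 10 and Theorem 2.

For the second, we first check that each of the three conditions implies (12).

* If $[u,v]_{\gamma_1}<\infty$, use the rectangle $R$ of radius $L$, where $(1-\gamma_1)L^p=2\ell^p$, such that $R^-(\gamma_1)$ is centered at $z$.
* By (1), $[u,v]_{\gamma_2}\le\|M_\beta^{\gamma_2+}\|_{\rm w}$, so the second condition reduces to the first.
* For $N_0=2^p+2$, the kernel of $I_\beta^{\gamma_3+}$ is at least $c\ell^{-pa}$ between the two rectangles in (12). So (1) applies.

Conversely, assume (12). By Lemmas 9(i), 10, 11(c) and (8), $\|J_\gamma\|_{\rm w}<\infty$ for every $\gamma\in(0,1]$. If $z\in R^-(\gamma)$ and $\zeta\in R^+(\gamma)$, then
$$2\gamma\ell^p<s-t<2\ell^p,\qquad|x-y|_\infty<2\ell.\tag{14}$$
Hence $M_\beta^{\gamma+}f\le CJ_{2^{1-p}\gamma}|f|$. All three conditions follow, for all lags. ∎

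**Proof of the bounds in Theorem 4.** Lemmas 9, 10 and 11(a) give
$$\mathcal A_\gamma\le CW^{1/q+1/r'}=CW^{1-\beta},$$
and, when $r>1$,
$$\mathcal B_\gamma\le CW^{1/q+r'/q^2}=CW^{(1-\beta)r'/q}.$$
Apply Theorem 2. ∎

## 6. Examples

Put $\varrho(z)=d(z,0)$, $F=R(0,1)$ and $E=\{s>s_0,\ |y|_\infty^p<s\}$. Since $\gamma<1$, we can choose $s_0\ge1$ so that $E\subset\Gamma_\gamma(z)$ for all $z\in F$. As in the necessity part of Theorem 2,
$$\|I_\beta^{\gamma+}\|_{\rm w}\ge c\,U(F)\,\|\varrho^{-pa}v^{-1}1_E\|_{r'},\qquad\|I_\beta^{\gamma+}\|_{\rm s}\ge c\,\|\varrho^{-pa}u1_{-E}\|_q\,V(F).\tag{15}$$
Also $\int_E\varrho^{-D}=\infty$, and $\int_F\varrho^{\delta-D}\approx\int_E\varrho^{-D-\delta}\approx1/\delta$ as $\delta\to0^+$.

**Sharpness in Theorem 4.** Let $\omega=\varrho^{(\delta-D)/q}$. On $R(z,\ell)$, either $\varrho$ is comparable to a constant (when $\varrho(z)\ge2\ell$), or $\varrho<3\ell$. Integrating in each case gives $W\le C/\delta$. By (15),
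$$\|I_\beta^{\gamma+}\|_{\rm s}\ge\|I_\beta^{\gamma+}\|_{\rm w}\ge c\,\delta^{-1/q-1/r'}=c\,\delta^{-(1-\beta)}.$$
For $r>1$ and $\omega=\varrho^{(D-\delta)/r'}$, we get in the same way $W\le C\delta^{-q/r'}$ and $\|I_\beta^{\gamma+}\|_{\rm s}\ge c\,\delta^{-(1-\beta)}$. Let $\delta\to0$. ∎

**Proof of Theorem 3(b).** Take $u=(1+\varrho)^{-b}$ with $D/q<b<D$, and $v=(1+\varrho)^{-D/q}$. On $R(z,\ell)$, either $1+\varrho$ is comparable to a constant, or $1+\varrho<3\ell$.

Since $b<D$, in both cases the average of $u$ over $R$ is at most $C\inf_Ru$. So $u\in A_\infty^+(\gamma)$. In both cases we also have $U(R)V(R)\le C\ell^{pa}$: in the first because $u\le v$, and in the second because $u\in L^q$. Thus $[u,v]_\gamma<\infty$.

On the other hand, $\varrho^{-pa}v^{-1}\ge\varrho^{-D/r'}$, so the first lower bound in (15) is infinite. ∎

**Proof of Theorem 3(a).** We omit $\gamma$ from $R^\pm(\gamma)$. Given $k\ge1$, choose distinct $L_1,\dots,L_k\in[1,2]$ and a small $\varepsilon>0$. Let $e_1$ be the first spatial unit vector, and put
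$$R_j=R\big((-L_je_1,-\gamma L_j^p),L_j\big),\qquad E_k=(-\varepsilon,0)^n\times(0,\varepsilon)\subset\bigcap_jR_j^+.$$
Let $F_j$ be the part of $R_j^-$ within Euclidean distance $\varepsilon$ of its boundary point $(-2L_je_1,-2\gamma L_j^p)$.

Suppose that $R$ has radius $\ell$, that $R^-$ meets $F_j$, and that $R^+$ meets $E_k$. By (14), $2\ell>2L_j-2\varepsilon$ and $2\gamma\ell^p<2\gamma L_j^p+2\varepsilon$. Hence $|\ell-L_j|<\varepsilon/\gamma$. For small $\varepsilon$ the $F_j$ are disjoint, and this inequality forces $\ell\ge1/2$ and holds for at most one $j$. The functions
$$u_k=\sum_j|F_j|^{-1/q}1_{F_j},\qquad\sigma_k=|E_k|^{-1/r'}1_{E_k}$$
therefore satisfy
$$\|u_k1_{R^-}\|_q\,\|\sigma_k1_{R^+}\|_{r'}\le1_{\{\ell\ge1/2\}}\quad\text{for every }R.\tag{16}$$

Translate the $k$-th configuration by $C_0k^2e_1$, and let $u=\sum_ku_k$ and $\sigma=\sum_k\sigma_k$. All supports lie in one bounded time strip. By (14), a rectangle with both $R^-$ and $R^+$ meeting this strip has bounded radius. So for $C_0$ large, different configurations do not interact, and (16) holds for $(u,\sigma)$.

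The function $u$ is locally bounded, and $\int_{\{|x|_\infty<L\}}u^q\le C(1+L)$. Hence
$$H(\zeta)=\sup_{R^+\ni\zeta}\frac1{|R^-|}\int_{R^-}u^q$$
is locally bounded. Define $v^{-1}=\sigma+(1+H)^{-1/q}$. Then $v$ and $1/v$ are locally bounded, and
$$U(R^-)V(R^+)\le1_{\{\ell\ge1/2\}}+|R^+|^{1-\beta}.$$
So $[u,v]_\gamma<\infty$.

However, $f=|E_k|^{-1}1_{E_k}$ satisfies $\|fv\|_r\le1$, and $M_\beta^{\gamma+}f\ge|R_j^+|^{\beta-1}\ge c$ on each of the $k$ sets $F_j$. Each of these has $u^q$-measure $1$. Thus $\|M_\beta^{\gamma+}\|_{\rm w}\ge ck^{1/q}$ for every $k$. ∎

## 7. Proof of Theorem 5

In this section $\gamma$ denotes a variable lag, and $u=v=\omega$.

**Step 1: necessity.** By (14), the kernel of $G_\kappa$ on $R^-(\gamma)\times R^+(\gamma)$ is at least
$$(2\ell^p)^{-a}\exp\big(-2n^{p'/2}\kappa\gamma^{-1/(p-1)}\big).$$
The operator commutes with orthogonal maps of space. So (1) gives, for all $O$ and all $\gamma\le1/2$,
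$$[\omega_O,\omega_O]_\gamma\le C\exp\big(2n^{p'/2}\kappa\gamma^{-1/(p-1)}\big)\,\|G_\kappa\|_{\rm w}.\tag{17}$$
Thus weak type implies $\kappa(\omega)\le\kappa$. Also $\kappa(\omega)\ge0$, because $[\omega,\omega]_\gamma\ge1$ by Lemma 9.

**Step 2: finiteness.** Define $G_\kappa^\infty$ like $G_\kappa$, but with the norm $|\cdot|_\infty$. For $\gamma_j=j^{1-p}$, the set $\Gamma_{\gamma_j}(z)$ is where $s>t$ and $|x-y|_\infty^{p'}(s-t)^{-1/(p-1)}<j$. Hence, for $f\ge0$,
$$G_\kappa f\le G_\kappa^\infty f\le\sum_{j\ge1}e^{-\kappa(j-1)}J_{\gamma_j}f.\tag{18}$$
As shown in the proof of Theorem 3(c), condition (12) holds. Lemmas 9, 10, 11(c) and (8) then give $\|J_{\gamma_j}\|_{\rm s}\le e^{Cj}$. So $G_\kappa$ is bounded for large $\kappa$. By (17), $\kappa(\omega)<\infty$, and every $\omega_O$ belongs to $A^+_{r,q}(1/2)$.

**Step 3: $G_\kappa^\infty$ is bounded when $\kappa>\Theta(\omega)/2$.** Choose $\rho\in[1,2^{p-1})$ and $\Theta'>\Theta(\omega)$ with $\Theta'\rho^{-1/(p-1)}<\kappa$. For large $j$, Lemmas 9, 10, 11(b) and (8) give
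$$\|J_{\gamma_j}\|_{\rm s}\le Cj^C[\omega,\omega]_{\rho\gamma_j}\le Cj^C\exp\big(\Theta'\rho^{-1/(p-1)}j\big).$$
The remaining finitely many norms are finite by Step 2. So the series in (18) converges in operator norm.

If $\omega\in A_{r,q}^+(0)$, then $[\omega,\omega]_\gamma\le2[\omega,\omega]_0$ for $\gamma\le1/2$, so $\Theta(\omega)=0$. Then $G_\kappa$ is bounded for all $\kappa>0$, and Step 1 gives (i).

**Step 4: sufficiency.** Let $\kappa>\kappa(\omega)$. Choose $\varepsilon>0$ with
$$\kappa':=\kappa\,n^{p'/2}(1+\varepsilon)^{-p'}>\tfrac12\sup_O\Theta(\omega_O).$$
Every unit vector can be mapped orthogonally to $n^{-1/2}(1,\dots,1)$. By compactness of the sphere, there are finitely many $O_i\in O(n)$ with
$$\min_i|O_i^{-1}y|_\infty\le(1+\varepsilon)n^{-1/2}|y|\quad\text{for all }y.$$
So $G_\kappa$ is dominated by the sum of the copies of $G_{\kappa'}^\infty$ in the coordinates $O_i^{-1}x$. Each copy is bounded, by Step 3 applied to $\omega_{O_i}$.

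**Step 5: proof of (ii).** Let $\omega=e^{\lambda x_1+t}$. For $z\in R^-(\gamma)$ and $\zeta\in R^+(\gamma)$, (14) and maximization over $\ell$ give
$$\log\frac{\omega_O(z)}{\omega_O(\zeta)}\le2\lambda\sqrt n\,\ell-2\gamma\ell^p\le2\kappa_p(\lambda\sqrt n)^{p'}\gamma^{-1/(p-1)}.$$
Hence $\omega\in A^+_{r,q}(\gamma)$ for all $\gamma\in(0,1)$, and $\kappa(\omega)\le\kappa_p\lambda^{p'}$.

Now let $f=1_{R(0,1)}$. Uniformly on the unit rectangle centered at $((p\tau/\lambda)e_1,-\tau)$, as $\tau\to\infty$,
$$\omega\,G_\kappa f\ge\exp\Big(\tau\big[p-1-\kappa(p/\lambda)^{p'}+o(1)\big]\Big).$$
The weight $\omega$ is comparable to a constant on each such rectangle. If $\kappa<\kappa_p\lambda^{p'}$, the right side tends to infinity, so $G_\kappa f\notin L^{q,\infty}(\omega^q)$. By Step 4, $\kappa(\omega)\ge\kappa_p\lambda^{p'}$. ∎

If the potential is instead oriented toward the past, the same $f$ and the centers $((p\tau/\lambda)e_1,\tau)$ still show unboundedness. So the negative answer to [KYYZ, Remark 6.3] holds under either convention.

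## References

[C1] M. Cao, W. Kong, D. Yang, W. Yuan, C. Zhu, *Parabolic extrapolation and its applications to characterizing parabolic BMO spaces via parabolic fractional commutators*, arXiv:2503.19393.

[C2] M. Cao, W. Kong, D. Yang, W. Yuan, C. Zhu, *Parabolic extrapolation of compactness with applications to characterizations of the parabolic CMO space via parabolic fractional commutators*, arXiv:2611.05933.

[CK] M. Christ, A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001).

[CM] D. Cruz-Uribe, K. Myyryläinen, *Two-weight norm inequalities for parabolic fractional maximal functions*, arXiv:2410.01012.

[DGJM] K. Dutta, A. Ghosh, B. Jartoux, N. Mustafa, *Shallow packings, semialgebraic set systems, Macbeath regions, and polynomial partitioning*, Discrete Comput. Geom. 61 (2019).

[KM1] J. Kinnunen, K. Myyryläinen, *Characterizations of parabolic Muckenhoupt classes*, Adv. Math. (2024).

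[KM2] J. Kinnunen, K. Myyryläinen, *Characterizations of parabolic reverse Hölder classes*, arXiv:2310.00370.

[KS] J. Kinnunen, O. Saari, *Parabolic weighted norm inequalities and partial differential equations*, Anal. PDE 9 (2016).

[KYYZ] W. Kong, D. Yang, W. Yuan, C. Zhu, *Parabolic Muckenhoupt weights characterized by parabolic fractional maximal and integral operators with time lag*, arXiv:2410.04483. Statements and numbering refer to the version of October 2024.

[LMPT] M. Lacey, K. Moen, C. Pérez, R. Torres, *Sharp weighted bounds for fractional integral operators*, J. Funct. Anal. 259 (2010).

[MHY] J. Ma, Q. He, D. Yan, *Weighted characterization of parabolic fractional maximal operator*, Front. Math. 18 (2023).

[MR] N. Mustafa, S. Ray, *ε-Mnets: hitting geometric set systems with subsets*, Discrete Comput. Geom. 57 (2017).

[SU] V. Stepanov, E. Ushakova, *On weighted Hardy inequality with two-dimensional rectangular operator – extension of the E. Sawyer theorem*, arXiv:2009.06713.

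[SW] E. Sawyer, R. Wheeden, *Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces*, Amer. J. Math. 114 (1992).

[Wa] D. Wang, *On the two-weight problem for one-sided maximal operators in higher dimensions*, arXiv:2609.08975.

[Wh] R. Wheeden, *A characterization of some weighted norm inequalities for the fractional maximal function*, Studia Math. 107 (1993).
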